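# Geodesic Model of HF QPOs for Black Holes in Arbitrary Spherical Dark Matter: Exact Limits on the Masses

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the fitting problem of the geodesic model of high-frequency quasiperiodic oscillations (HF QPOs) for a nonrotating black hole (BH) of mass $M$ surrounded by static, spherical dark matter (DM) of mass $\Delta M>0$. No density profile is assumed. We require only nonnegative pressures whose sum does not exceed the energy density, as holds for all collisionless matter. A circular orbit with Keplerian angular frequency $\Omega$ and radial epicyclic frequency $q\Omega$, $q<1$, occurs in some such spacetime if and only if $M\Omega<3^{-3/2}$ and $(M+\Delta M)\Omega\ge[(1-q^2)/6]^{3/2}$. We give the exact criterion also for $q\ge1$ and for any prescribed limit on the DM density at the orbit. The lower limit holds already for the dynamical mass inside any weak-field sphere enclosing the orbit. Thus, at a fixed frequency ratio, DM cannot lower the QPO frequencies relative to the mass measured from outside. For active galactic nuclei we obtain the least amount of DM allowing a fit, and we identify sources that no profile can fit.

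## 1. Introduction

DM dominates the mass of galaxies, and the growth of a central supermassive BH can concentrate it near the horizon (Gondolo & Silk 1999). Its distribution there is unknown, because galactic rotation curves probe distances larger by many orders of magnitude. Tests of the strong-field region should therefore depend as little as possible on the assumed profile.

One such test is offered by twin HF QPOs. The geodesic model identifies them with combinations of the orbital and epicyclic frequencies of a circular geodesic. Its best known variants are the relativistic precession (RP) model (Stella et al. 1999) and the epicyclic resonance (ER) model (Abramowicz & Kluźniak 2001); see Stuchlík et al. (2013) for others. In vacuum BH spacetimes the model fails for active galactic nuclei (Smith et al. 2021).

Stuchlík & Vrba (2021) attributed this failure to DM, using the halo metric of Cardoso et al. (2022). Stuchlík & Vrba (2022, hereafter SV) then tested seven variants in the shell metric of Konoplya (2019). They fitted ten of thirteen observations with $0.2\le\Delta M/M\le2$ and interpreted the fits as rough upper limits on the DM. They left open the treatment of mass estimates that measure $M+\Delta M$ rather than $M$. Later QPO studies use other prescribed profiles (e.g., Ahmed et al. 2026; Alimkulova et al. 2026).

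Profile-independent bounds are known for the photon sphere and shadow (Hod 2013; Yang & Lü 2020), the radius of the marginally stable orbit (Cen & Song 2025), and the shortest orbital period (Peng & Liu 2026). Two results are closest to ours. Harada et al. (2022) expressed the frequency ratio of a circular orbit through the local stresses. Andréasson & Riojas (2026) proved that a finite shell with nonnegative radial pressure and nonpositive stress-energy trace leaves the Hawking temperature at least $1/[8\pi(M+\Delta M)]$. Their inequality implies our limit on $M+\Delta M$ in the special case of an orbit lying below all the matter.

In the present paper we determine exactly which masses are compatible with a given pair of frequencies. First, we prove the lower limit for orbits anywhere in the matter, in a form involving only the mass inside a finite sphere. Second, we prove an upper limit on the BH mass that depends on the DM density at the orbit. Third, we construct a spacetime for every pair of masses obeying the two limits. We then apply the criterion to the data studied by SV.

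We set $G=c=1$ except when quoting observations. A prime denotes $r\,\mathrm d/\mathrm dr$.

## 2. Static BH surrounded by arbitrary DM

Outside the horizon $r=2M$, the general static, spherically symmetric line element is

$$
\mathrm ds^2=-N^2\mathrm dt^2+\frac{\mathrm dr^2}{h^2}+r^2(\mathrm d\theta^2+\sin^2\theta\,\mathrm d\phi^2),\qquad h^2=1-\frac{2m(r)}r,\qquad N=he^{\delta(r)}. \tag{1}
$$

Let $\rho$, $p$ and $p_t$ be the energy density, radial pressure and tangential pressure. We introduce

$$
x=\frac{2m}r,\qquad D=8\pi r^2\rho,\qquad y=8\pi r^2p,\qquad Y=16\pi r^2p_t. \tag{2}
$$

The Einstein equations are equivalent to

$$
x'=D-x,\qquad \delta'=\frac{D+y}{2h^2},\qquad y'=Y-(D+y)w,\qquad w\equiv(\ln N)'=\frac{x+y}{2h^2}. \tag{3}
$$

### 2.1. Reality conditions on the matter

We require $p\ge0$, $p_t\ge0$ and $p+2p_t\le\rho$, that is,

$$
y\ge0,\qquad Y\ge0,\qquad y+Y\le D. \tag{4}
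$$

A particle of speed $v$ contributes to $p+2p_t$ the fraction $v^2\le1$ of its contribution to $\rho$. Hence (4) holds for particle DM, dark stars, primordial BHs and their mixtures, with any velocity distribution.

We call the spacetime *admissible* if it satisfies (4) and the following conditions:

- For $r>2M$ we have $h>0$, $\rho$ and $p_t$ are continuous, and $p$ is continuously differentiable.
- At the horizon $m\to M>0$ and $p\to0$. The latter follows from (4) and the usual regularity condition $\rho+p\to0$.
- At infinity $m\to M+\Delta M<\infty$ and $\delta\to0$.

The simplest examples are Einstein (1939) clusters, with $y=0$ and $Y=wD$. Every smooth, bounded, nondecreasing mass function with $m=M$ for $r\le3M$ and $m<r/3$ for $r>3M$ defines an admissible cluster. For these, $\mathrm d\delta=\mathrm dm/(r-2m)$.

The shell metric used by SV is not admissible. It has $\delta\equiv0$, which forces $p=-\rho$ and $p_t=-(8\pi r)^{-1}\mathrm d^2m/\mathrm dr^2$. At its inner edge $\mathrm dm/\mathrm dr=0$ and $\mathrm d^2m/\mathrm dr^2>0$, so it violates even the null energy condition.

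### 2.2. Inner edge and compactness of the DM

We first recall two known facts, with short proofs. The first uses the argument of Núñez et al. (1996) and Hod (2011). By (3),

$$
(r^2y)'=r^2\left[(D+y)(1-w)-(D-y-Y)\right]. \tag{5}
$$

For $r<3M$ we have $x>2/3$ and therefore $w>1$. Both contributions to (5) are then nonpositive. Since $r^2y$ is nonnegative and starts from zero, both vanish. The region $r\le3M$ is thus empty.

The second fact underlies the bound $2m/r<8/9$ of Andréasson (2008), and we follow the method of Karageorgis & Stalker (2008). Put $z=hw$ and $W=z+2h$. Differentiating $h^2=1-x$ and $2hz=x+y$ gives

$$
hh'=\frac{x-D}2,\qquad hz'=\frac{D+y+Y}2-hz-z^2, \tag{6}
$$

and hence

$$
hW'=1-h^2-hz-z^2-\tfrac12(D-y-Y). \tag{7}
$$

Since $y\ge0$, we have $W\ge(1+3h^2)/(2h)\ge\sqrt3$, with $W=\sqrt3$ at $r=3M$. At a point with $W=2$, Equation (7) gives $hW'\le-3(1-h)^2<0$. This value cannot be reached from below, so

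$$
\sqrt3\le W<2\qquad\text{for } r\ge3M. \tag{8}
$$

It follows that radial pressure requires a minimal redshift. By (8), $x+y=2hz<4h(1-h)\le1$. Equation (3) then gives

$$
(y+\delta)'=Y+(1-x-y)\delta'\ge0 .
$$

The mass is finite and $y\le D=2\,\mathrm dm/\mathrm dr$, so $y\to0$ along some sequence of radii tending to infinity. Therefore

$$
\delta\le-y\le0\qquad\text{for } r\ge3M. \tag{9}
$$

## 3. Test particle motion

### 3.1. Photon motion and the depth of its potential wells

The effective potential of photons is $\psi^2$, where $\psi=N/r$. DM can create additional photon spheres, so $\psi$ need not decrease outside $3M$. We now limit its possible growth.

Put $u=z-h=h(\ln\psi)'$ and $S=\sqrt{W^2-3}$. Then $h=(W-u)/3$ and $z=(W+2u)/3$, so that $3(h^2+hz+z^2)=W^2+Wu+u^2$. Equation (7) implies

$$
3hW'\le-(S^2+Wu+u^2)=-(u-S)^2-(W+2S)u .
$$

Dropping the square, we obtain

$$
\left[\ln\psi+F(W)\right]'\le0,\qquad F(W)=\int_{\sqrt3}^W\frac{3\,\mathrm d\xi}{\xi+2\sqrt{\xi^2-3}} . \tag{10}
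$$

To evaluate $F(2)$, substitute $\xi=(1+3b^2)/(2b)$, with $b$ decreasing from $1/\sqrt3$ to $1/3$. The integrand becomes $-\mathrm d\ln[b(1-b^2)]$, and $F(2)=\ln(3\sqrt3/4)$. By (8), $0\le F(W)<F(2)$. Hence, for any number and mass of DM layers,

$$
\psi(r_2)<\frac{3\sqrt3}4\,\psi(r_1)\qquad\text{whenever } 3M\le r_1<r_2 . \tag{11}
$$

### 3.2. Circular geodesics of massive particles and the dynamical mass

A particle with specific energy $\mathcal E$ and specific angular momentum $\mathcal L$ obeys

$$
\left(\frac{\mathrm dr}{\mathrm d\tau}\right)^2=h^2\left(\frac{\mathcal E^2}{N^2}-1-\frac{\mathcal L^2}{r^2}\right).
$$

On a circular orbit the bracket and its derivative vanish, which gives

$$
\mathcal E^2=\frac{N^2}{1-w},\qquad \mathcal L^2=\frac{r^2w}{1-w},\qquad \Omega^2=w\psi^2=e^{2\delta}\,\frac{x+y}{2r^2}. \tag{12}
$$

Here $\Omega=\mathrm d\phi/\mathrm dt$ refers to distant observers, and $w$ is the square of the orbital speed measured by a local static observer. Timelike circular orbits exist exactly where $w<1$, which requires $r>3M$. Since $w>0$, the static equilibrium positions of classes III–VI of SV do not occur in admissible spacetimes.

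We define $\mathcal M(r)=m\,e^{-\delta}$, which tends to $M+\Delta M$ at infinity. Using $y\le D$, we find

$$
\mathcal M\psi=\frac{xh}2,\qquad (\ln\mathcal M)'=\frac Dx-\frac{D+y}{2h^2}\ge\frac{D(1-2x)}{xh^2}. \tag{13}
$$

Thus $\mathcal M$ is nondecreasing wherever $x\le1/2$.

This mass is bounded by observable quantities. If a tracer orbits at radius $R$ with speed $v\le1/\sqrt2$, then $x(R)\le1/2$ and

$$
\mathcal M(R)=\frac{mh}N\le\frac{Rv^2}{N(R)}\equiv M_{\rm dyn}(R). \tag{14}
$$

In the weak field, $M_{\rm dyn}$ is the ordinary Keplerian mass estimate.

## 4. Epicyclic frequencies and the limits they impose

Consider a stable or marginally stable timelike circular geodesic at $r=r_c$. By spherical symmetry $\nu_\theta=\nu_\phi=\Omega/2\pi$. We write $q=\nu_r/\nu_\phi\ge0$.

Linearizing the radial equation gives the squared proper radial frequency $h^2(w'+2w-2w^2)/[r^2(1-w)]$. Dividing by $\mathcal L^2/r^4$ gives $q^2=h^2(w'/w+2-2w)$. With $w=z/h$ and (6), this becomes

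$$
q^2=1-3x+\frac{D-3y}2+\frac{D+y+Y}{2w}, \tag{15}
$$

in agreement with Equations (3.11) and (3.12) of Harada et al. (2022).

We allow for prior information on the DM density at the orbit, in the form $4\pi\rho(r_c)\le\eta\,\Omega^2$. The value $\eta=0$ describes an orbit in a region free of DM, and $\eta=\infty$ means no restriction. We define

$$
\mu_-=\frac{1-q^2}6,\qquad \mu_+=\min\left\{\frac13,\ \frac{1-q^2+2\eta}{6+3\eta}\right\},\qquad M_\pm=\frac{\left[\max(\mu_\pm,0)\right]^{3/2}}\Omega , \tag{16}
$$

with $\mu_+=1/3$ for $\eta=\infty$. We have $\mu_+=\mu_-$ for $\eta=0$ and $\mu_+>\mu_-$ otherwise. For $q<1$, $M_-$ is the mass obtained by fitting the same frequencies with a vacuum Schwarzschild BH.

### 4.1. Lower limit on the total mass

Let $q<1$, so that $0<\mu_-\le1/6$. Since $w<1$ and $Y\ge0$, Equation (15) gives $q^2\ge1-3x+D-y\ge1-3x$. At the orbit, therefore,

$$
x\ge2\mu_-,\qquad w\ge\frac{\mu_-}{1-2\mu_-}. \tag{17}
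$$

It remains to control the redshift due to the matter outside the orbit, which can be arbitrarily large. Take any $R\ge r_c$ with $x(R)\le1/2$. There are two cases.

*Case I: $x\le1/2$ on all of $[r_c,R]$.* By (13), (12) and (17),

$$
\mathcal M(R)\,\Omega\ge\mathcal M(r_c)\,\Omega=\frac x2\sqrt{\frac{x+y}2}\,\bigg|_{r_c}\ge\mu_-^{3/2}.
$$

*Case II: $x>1/2$ somewhere in $[r_c,R]$.* Let $r_2$ be the supremum of such radii. Then $r_2>r_c$, $x(r_2)=1/2$, and $x\le1/2$ on $[r_2,R]$. Equation (13) gives $\mathcal M(R)\ge\mathcal M(r_2)$ and $\mathcal M(r_2)\psi(r_2)=1/(4\sqrt2)$. By (11),

$$
\mathcal M(R)\,\psi(r_c)>\frac4{3\sqrt3}\cdot\frac1{4\sqrt2}=\frac1{3\sqrt6}\ge\mu_-\sqrt{1-2\mu_-}.
$$

The last step holds because $\mu\sqrt{1-2\mu}$ increases on $[0,1/6]$ to the value $1/(3\sqrt6)$. Multiplying by $\sqrt{w(r_c)}$ and using (17), we get $\mathcal M(R)\,\Omega>\mu_-^{3/2}$.

Combining the two cases, and then letting $R\to\infty$, we arrive at

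$$
\mathcal M(R)\ge M_-,\qquad M+\Delta M\ge M_- . \tag{18}
$$

By (14), also $M_{\rm dyn}(R)\ge M_-$. This local form is the one relevant to galaxies, where $\Delta M$ includes the entire halo.

We can also identify when $M+\Delta M=M_-$. Case II remains strict as $R\to\infty$, since $r_2$ is eventually independent of $R$. In Case I, equality requires $x(r_c)=2\mu_-\le1/3$ and constant $\mathcal M$. By (13), $D$ then vanishes as long as $x<1/2$, so $x$ decreases and never reaches $1/2$. Equality therefore holds exactly when there is no DM outside the orbit.

### 4.2. Upper limit on the enclosed mass

Let $q\ge0$ be arbitrary, and evaluate all quantities at $r_c$. The condition $w<1$ is equivalent to $x+y/3<2/3$.

For finite $\eta$ there is a second restriction. By (12), $D/(2w)=4\pi\rho N^2/\Omega^2\le\eta N^2$. Inserting $y+Y\le D$ in (15) gives

$$
q^2\le1-3x-\tfrac32y+\eta N^2(2+w). \tag{19}
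$$

Here $N^2(2+w)=e^{2\delta}(A+y/2)$, where $A=2-3x/2>1$. By (9), $e^{2\delta}\le1/(1+2y)$. Since $y<1$,

$$
(1+2y)\left(A-\tfrac y2\right)=A+\tfrac y2+y(2A-1-y)\ge A+\tfrac y2 .
$$

Hence $N^2(2+w)\le A-y/2$, and (19) yields

$$
(6+3\eta)\,x+(3+\eta)\,y\le2(1-q^2+2\eta).
$$

The coefficient of $y$ exceeds one third of that of $x$. For every $\eta\in[0,\infty]$ we conclude that

$$
x+\frac y3\le2\mu_+ . \tag{20}
$$

By (12), $(m\Omega)^2=e^{2\delta}x^2(x+y)/8$. The inequality of arithmetic and geometric means gives $x^2(x+y)\le(x+y/3)^3$. Thus

$$
M\le m(r_c)\le e^{\delta(r_c)}M_+\le M_+ . \tag{21}
$$

If $\Delta M>0$, then $m(r_c)>M$ or $\delta(r_c)<0$, and so $M<M_+$.

### 4.3. Spacetimes with prescribed frequencies

We now show that there are no further restrictions. Let $\Omega$, $q$, $\eta$ be given, together with masses $0<M<M_+$ and $M_T=M+\Delta M\ge M_-$, where $\Delta M>0$.

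If $M_T=M_-$, we place all the DM in an Einstein cluster between $3M_T$ and $r_c=M_T/\mu_-$. The exterior is Schwarzschild, and the orbit at $r_c$ has the required frequencies. For $q>0$ the cluster can be placed above $6M_T$, and then (15) shows that all its particles move on stable orbits.

For $M_T>M_-$ we proceed in four steps.

*Step 1: data at the orbit.* Choose $\mu>0$ with $M<\mu^{3/2}/\Omega<M_T$, taking $\mu_-<\mu<\mu_+$ if $\eta>0$ and $\mu=\mu_-$ if $\eta=0$. The assumed inequalities permit this choice. Put $w_0=\mu/(1-2\mu)<1$, and for $\beta\in[w_0,1)$ put

$$
D_0=\frac{12\mu(\mu-\mu_-)}{\mu+(1+\beta)(1-2\mu)}. \tag{22}
$$

The values $x=2\mu$, $y=0$, $D=D_0$, $Y=\beta D_0$ satisfy (15) with the prescribed $q$.

For $\eta=0$ or $\eta=\infty$ we take $\beta=w_0$. Otherwise, $\mu<\mu_+$ implies $6(\mu-\mu_-)<\eta(2-3\mu)$, and we take $\beta\in(w_0,1)$ so close to $1$ that $D_0<2\mu\eta$.

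Fix $M_1\in(\mu^{3/2}/\Omega,\,M_T)$ and $R_0>\max(3M_T,\,2\sqrt\mu/\Omega)$. Set $r_c=e^{-\epsilon}\sqrt\mu/\Omega$, with $\epsilon>0$ so small that

$$
\mu r_c>M,\qquad \epsilon<j_0\equiv\frac{M_T-M_1}{2R_0},\qquad e^{2\epsilon}D_0\le2\mu\eta . \tag{23}
$$

With $D(r_c)=D_0$, the last condition says that $4\pi\rho(r_c)\le\eta\Omega^2$.

*Step 2: the inner cluster.* Since $M<\mu r_c<r_c/3$, there is a smooth Einstein cluster with $m(r_c)=\mu r_c$ and $D(r_c)=D_0$. We let its mass function level off just beyond $r_c$. The mass outside $r_c$ is then as small as we wish. We can thus arrange that the support lies below $R_0$, that $m\le M_1$, and that $-\delta(r_c)<\epsilon$. By (12), the orbit has angular frequency $e^j\Omega$, where $j=\epsilon+\delta(r_c)\in(0,j_0)$. If $\beta=w_0$, its frequency ratio is already $q$.

*Step 3: the stresses, if $\beta>w_0$.* Take a smooth, compactly supported function $\chi\ge0$ whose derivative satisfies $\dot\chi(0)=1$ and $-w_0\le\dot\chi\le1$. Let $\sigma$ range over a compact subinterval of $(w_0,1)$ with $\beta$ in its interior. Keeping $m(r)$ fixed, set

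$$
y=\lambda(\sigma-w_0)D_0\,\chi\!\left(\frac1\lambda\ln\frac r{r_c}\right),\qquad\lambda>0, \tag{24}
$$

and define $\delta$ and $Y$ by (3). On the support of $y$, uniformly in $\sigma$,

$$
y=O(\lambda),\qquad D=D_0+O(\lambda),\qquad Y=D_0\left[w_0+(\sigma-w_0)\dot\chi\right]+O(\lambda).
$$

The bracket stays in a compact subset of $(0,1)$, and $D_0>0$. Hence (4) holds for small $\lambda$.

At the orbit, $Y=\sigma D_0+O(\lambda)$. As $\lambda\to0$, the right side of (15) converges uniformly to a strictly increasing function of $\sigma$ that takes the prescribed value at $\sigma=\beta$. By continuity, for each small $\lambda$ some $\sigma$ gives this value exactly. The exponent $j$ of the orbital frequency changes by $O(\lambda)$ and remains in $(0,j_0)$.

*Step 4: the outer cluster.* We place the remaining mass, which is at least $M_T-M_1$, in an Einstein cluster of fixed shape on $[R,2R]$, with $R\ge R_0$. This is admissible because $R_0>3M_T$. Its only effect on the interior is to lower $\delta$ by

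$$
J(R)=\int_R^{2R}\frac{\mathrm dm}{r-2m}.
$$

This function is continuous, satisfies $J(R_0)\ge j_0$, and tends to zero as $R\to\infty$. We choose $R$ with $J(R)=j$. The orbital frequency is then exactly $\Omega$, while $q$ and $\rho(r_c)$ are unchanged.

### 4.4. The fitting criterion

Sections 4.1–4.3 prove the following statement.

**Criterion.** *Let $M,\Delta M,\Omega>0$, $q\ge0$ and $\eta\in[0,\infty]$. Consider admissible spacetimes with BH mass $M$ and DM mass $\Delta M$. One of them contains a timelike circular geodesic with orbital frequency $\Omega$, radial frequency $q\Omega$ and $4\pi\rho(r_c)\le\eta\Omega^2$ if and only if*

$$
\boxed{\,M<M_+\qquad\text{and}\qquad M+\Delta M\ge M_-\,} \tag{25}
$$

*with $M_\pm$ given by (16). For $\eta=0$ and $\eta=\infty$, Einstein clusters realize all these cases. In every realization $m(r_c)\le M_+$, and $\mathcal M(R)\ge M_-$ for each $R\ge r_c$ with $2m(R)/R\le1/2$.*

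A twin QPO thus requires at least the amount $M_--M$ of DM, and it allows at most $M_+-M$ inside the emitting orbit. It gives no upper limit on the total amount. Upper limits on $\Delta M$ obtained from such a fit depend on the assumed profile.

The condition $p+2p_t\le\rho$ cannot be relaxed by any constant factor, as we show in the Appendix.

## 5. Variants of the geodesic model applied to supermassive BHs

### 5.1. The variants at the frequency ratio 3:2

In each variant, the upper and lower observed frequencies $\nu_U$ and $\nu_L$ determine $\nu_\phi$ and $q$, so (25) applies at any ratio. For $\nu_U:\nu_L=3:2$ and $\eta=\infty$ we write

$$
\frac{M_\pm}{M_\odot}=\frac{C_\pm}{\nu_U},\qquad C_\pm=\frac{c^3}{2\pi GM_\odot}\,\frac{\nu_U}{\nu_\phi}\left[\max(\mu_\pm,0)\right]^{3/2}, \tag{26}
$$

where $c^3/(2\pi GM_\odot)=32\,312.5$ Hz. Table 1 covers the variants defined by SV, with both frequency combinations taken to be positive. Reversing the ratio interchanges ER2 and ER5 and adds one case, the inverted ER variant.

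**Table 1.** Constants of the mass limits for the ratio 3:2.

| Variant | $\nu_U$ | $\nu_L$ | $q$ | $\nu_\phi/\nu_U$ | $C_-$ (Hz) | $C_+$ (Hz) |
|---|---|---|---|---|---|---|
| ER | $\nu_\phi$ | $\nu_r$ | 2/3 | 1 | 910 | 6219 |
| RP = ER1 | $\nu_\phi$ | $\nu_\phi-\nu_r$ | 1/3 | 1 | 1843 | 6219 |
| ER2 | $\nu_\phi-\nu_r$ | $\nu_r$ | 2/5 | 5/3 | 1016 | 3731 |
| ER3 = tidal disruption | $\nu_\phi+\nu_r$ | $\nu_\phi$ | 1/2 | 2/3 | 2142 | 9328 |
| ER4 | $\nu_\phi+\nu_r$ | $\nu_\phi-\nu_r$ | 1/5 | 5/6 | 2482 | 7462 |
| ER5 | $\nu_r$ | $\nu_\phi-\nu_r$ | 3/5 | 5/3 | 675 | 3731 |
| Warped disk (WD) | $2\nu_\phi-\nu_r$ | $2(\nu_\phi-\nu_r)$ | 1/2 | 2/3 | 2142 | 9328 |
| Inverted ER | $\nu_r$ | $\nu_\phi$ | 3/2 | 2/3 | 0 | 9328 |

When $M>M_-$, DM must be present at the orbit itself. Solving $M<M_+$ for the density gives the optimal requirement

$$
\rho(r_c)>\frac{\pi\nu_\phi^2}G\;\frac{6\mu-1+q^2}{2-3\mu},\qquad \mu=\left(\frac{GM\Omega}{c^3}\right)^{2/3}<\frac13 . \tag{27}
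$$

The inverted variant is the only one without a lower mass limit. For any BH mass it needs $\eta>5/8$, that is, $\rho(r_c)>0.13\,(\nu_U/10^{-4}\,{\rm Hz})^2\ {\rm g\,cm^{-3}}$.

### 5.2. Observational data and the limits on the DM

Table 2 evaluates (26) for the data of Smith et al. (2021), as tabulated by SV. Like SV, we neglect rotation and frequency errors, and treat each frequency as the upper member of a 3:2 pair. Among the seven variants with $q<1$, ER5 gives the smallest $M_-$.

**Table 2.** Lower limits, with masses in units of $M_\odot$. The last column is the infimum of $\Delta M/M$ in the ER variant when $M$ equals the central mass estimate. A dash means that no fit exists for that mass.

| Source | $\nu_U$ (Hz) | log mass estimate | $\log M_-$ (ER5) | $\log M_-$ (ER) | $\log M_-$ (RP) | $\Delta M/M$ |
|---|---|---|---|---|---|---|
| RE J1034+396 | $2.7\times10^{-4}$ | $6.0^{+1.0}_{-3.49}$ | 6.40 | 6.53 | 6.83 | 2.4 |
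| 1H0707-495 | $2.6\times10^{-4}$ | $6.36^{+0.24}_{-0.06}$ | 6.41 | 6.54 | 6.85 | 0.53 |
| MCG-06-30-15 | $2.73\times10^{-4}$ | $6.20^{+0.09}_{-0.12}$ | 6.39 | 6.52 | 6.83 | 1.1 |
| Mrk 766 | $1.55\times10^{-4}$ | $6.82^{+0.05}_{-0.06}$ | 6.64 | 6.77 | 7.08 | 0 |
| ESO 113-G010a | $1.24\times10^{-4}$ | $6.85^{+0.15}_{-0.24}$ | 6.74 | 6.87 | 7.17 | 0.04 |
| ESO 113-G010b | $6.79\times10^{-5}$ | $6.85^{+0.15}_{-0.24}$ | 7.00 | 7.13 | 7.43 | 0.89 |
| 1H0419-577 | $2.0\times10^{-6}$ | $8.11\pm0.50$ | 8.53 | 8.66 | 8.96 | 2.5 |
| ASASSN-14li | $7.7\times10^{-3}$ | $6.23\pm0.35$ | 4.94 | 5.07 | 5.38 | – |
| TON S 180 | $5.56\times10^{-6}$ | $6.85\pm0.5$ | 8.08 | 8.21 | 8.52 | 22 |
| RXJ 0437.4-4711 | $1.27\times10^{-5}$ | $7.77\pm0.5$ | 7.73 | 7.86 | 8.16 | 0.22 |
| XMMU J134736.6+173403 | $1.16\times10^{-5}$ | $6.99^{+0.46}_{-0.20}$ | 7.77 | 7.89 | 8.20 | 7.0 |
| MS 2254.9-3712 | $1.5\times10^{-4}$ | $6.6^{+0.39}_{-0.60}$ | 6.65 | 6.78 | 7.09 | 0.52 |
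| Sw J164449.3+573451 | $5.01\times10^{-3}$ | $7.0^{+0.30}_{-0.35}$ | 5.13 | 5.26 | 5.57 | – |

Suppose first that the estimates give the BH mass $M$, as in the fits of SV. The criterion then decides the three cases that they could not fit.

**TON S 180** can be fitted. However, every variant with $q<1$ needs $\Delta M\ge4.4M$, even at the top of the mass range. This exceeds the shell masses $\Delta M\le2M$ of the earlier fits.

**ASASSN-14li** can be fitted only if $M<1.21\times10^6M_\odot$. By (27), the least demanding choice is ER3 or WD at the bottom of the mass range. It still needs a DM density of about $7\times10^2\ {\rm g\,cm^{-3}}$ at the orbit.

**Sw J164449.3+573451** cannot be fitted by any admissible DM in any variant of Table 1. The largest $M_+$ is $1.9\times10^6M_\odot$, whereas the mass range starts at $4.5\times10^6M_\odot$.

Suppose next that the estimates give the dynamical mass (14), as is appropriate for weak-field measurements. A fit then requires $M_-\le M_{\rm dyn}$, however the mass is divided between the BH and the DM. Within the quoted ranges, this excludes all seven variants with $q<1$ for MCG-06-30-15, XMMU J134736.6+173403 and TON S 180. The first two were among the successful fits of SV. In total, the ER variant is excluded for five of the thirteen observations and the RP variant for nine.

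## 6. Conclusions

For a nonrotating BH in static, spherical matter obeying (4), fitting a twin HF QPO by the geodesic model reduces to the two inequalities (25). They are necessary and sufficient, so no choice of profile in this class can enlarge the allowed range of masses.

In the usual variants, with $\nu_r<\nu_\phi$, the mass obtained from a vacuum Schwarzschild fit is a lower limit on the dynamical mass. DM can explain a frequency that is too low for the horizon mass. It cannot explain one that is too low for the mass measured from outside. Among the variants considered, only the inverted resonance avoids this conclusion, and it requires the density (27) at the orbit.

Rotation is not covered, and it can change the conclusions for individual sources, several of which have high spin estimates. We have also not examined the collective stability of the equilibria built in Section 4.3. Requiring stability could narrow the allowed range, but it would leave all the limits and exclusions valid.

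## Appendix

Here we show that no positive lower limit on $(M+\Delta M)\Omega$ survives if the last condition in (4) is weakened to $p+2p_t\le k\rho$ with any $k>1$.

Take $p=0$, so that $2p_t=w\rho$. The weakened condition holds if $m\le\mu_kr$ in the matter, where $\mu_k=k/(1+2k)$. Fix $M$, $q<1$ and $R>r_c=M/\mu_-$. We keep $m=M$ out to a radius slightly beyond $r_c$. The mass function then rises smoothly to the line $m=\mu_kr$, follows it on $[R,\Lambda R]$, and levels off below $2\mu_k\Lambda R$, never exceeding the line.

The orbit at $r_c$ has frequency ratio $q$, and

$$
-\delta(r_c)\ge\int_R^{\Lambda R}\frac{\mu_k\,\mathrm dr}{(1-2\mu_k)\,r}=k\ln\Lambda .
$$

Consequently,

$$
(M+\Delta M)\,\Omega\le2\mu_kR\,\sqrt{\frac M{r_c^3}}\;\Lambda^{1-k}\longrightarrow0\qquad\text{as }\Lambda\to\infty .
$$

For $1<k\le2$ these spacetimes satisfy both the dominant and the strong energy condition. The limit (18) therefore does not follow from those conditions. It holds up to the value $k=1$ guaranteed for collisionless matter and fails for every larger $k$.
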